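\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Telescopic Tate vanishing by induction on the order of the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Tate vanishing for all finite groups in any localization of spectra
that factors through $\Omega^\infty$, by one induction on the order of the
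group. Given vanishing for the proper subgroups of $G$, the power map
$x\mapsto x^{\otimes G}$ deloops to the unit of the Tate construction, while
the Bousfield--Kuhn functor kills its underlying map. The proof uses no
Kahn--Priddy theorem, no genuine equivariant spectra, and no reduction to
groups of prime order.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sp$ for the $\infty$-category of spectra, $S$ for the sphere spectrum,
and $\mathcal S_*$ for the $\infty$-category of pointed spaces. At a fixed
prime $p$, each height $n\geq 1$ of chromatic homotopy theory comes with two
localizations of $\Sp$: one at the Morava $K$-theory $K(n)$, and one at the
telescope $T(n)$ of a $v_n$-self map. In both, the homotopy orbits and homotopy
fixed points of a finite group agree, as they do rationally.

\begin{theorem}[Kuhn {\cite[Th.~1.5]{Kuh04}}]\label{kuhn}
For every finite group $G$ and every $M\in\Fun(BG,L_{T(n)}\Sp)$, the norm map
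$M_{hG}\to M^{hG}$, formed in $L_{T(n)}\Sp$, is an equivalence.
\end{theorem}

The $K(n)$-local version is due to Greenlees--Sadofsky \cite{GS96} and
Hovey--Sadofsky \cite{HS96}, and the telescopic case of $C_2$ goes back to
Mahowald--Shick \cite{MS88}. Kuhn's theorem is the starting point for the higher
semiadditivity of $L_{T(n)}\Sp$ \cite{CSY22}.

The chromatic input to Kuhn's proof is the \emph{Bousfield--Kuhn functor}
$\Phi\colon\mathcal S_*\to L_{T(n)}\Sp$ of \cite{Kuh89,Bou01}, which satisfies
$\Phi\Omega^\infty\simeq L_{T(n)}$. Kuhn first reduces to $G=C_p$, by a Mackey
functor argument with Sylow subgroups and an argument with group extensions. He
then treats $C_p$ using $\Phi$, the Goodwillie tower of
$\Sigma^\infty\Omega^\infty$, and the Segal conjecture.

Clausen and Mathew \cite{CM17} showed that Tate vanishing holds in every
Bousfield localization $L$ admitting a functor $\Phi$ with
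$\Phi\Omega^\infty\simeq L$. They keep Kuhn's reduction to $C_p$, show that
vanishing is equivalent to a splitting of the transfer, and obtain the
splitting from the Kahn--Priddy theorem \cite{KP72}. Following Segal
\cite{Seg74b}, Crabb \cite{Cra80} and Araki--Iriye \cite{AI82}, Balderrama
\cite{Bal26} has recently given a short proof of the Kahn--Priddy theorem in
genuine $C_p$-spectra, from the Hill--Hopkins--Ravenel norm, geometric fixed
points, and the Adams isomorphism. Together, \cite{CM17} and \cite{Bal26} give
the simplest earlier route to Theorem~\ref{kuhn} that we know.

Here we prove the theorem of Clausen and Mathew directly, for all $G$ at once.
The point is that \emph{Tate vanishing for the proper subgroups of $G$ is just
what makes $x\mapsto x^{\otimes G}$ additive in the Tate construction for $G$}:
the cross terms in $(X\oplus Y)^{\otimes G}$ are induced from proper subgroups.
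Being additive, the power map deloops, and $\Phi$ turns it into the unit of the
Tate construction. But $\Phi$ kills products, and this forces the unit to be
zero. The inductive hypothesis thus replaces both the genuine equivariant theory
and the reduction to $C_p$. We use only the equivalence between connective
spectra and grouplike $E_\infty$-spaces, and two formal properties of the Tate
construction recalled below.

Several of the ideas are borrowed. That the $p$th power operation is the
identity modulo transfers is the mechanism of the proofs of the Kahn--Priddy
theorem in \cite{Seg74b,Cra80,AI82,Bal26}. Lemma~\ref{deloop} and
Proposition~\ref{diagonal} adapt the construction of the Tate diagonal by
Nikolaus--Scholze \cite[Sec.~III.1]{NS18}; for general groups, compare
\cite[Sec.~2.3]{Wil19} and \cite[Sec.~4.2]{Lot26}. That $\Phi$ linearizes
unstable operations is familiar from Rezk's logarithm \cite{Rez06}. The last
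step of the proof, in which a unit is recognized nonequivariantly, is taken from
\cite{CM17}. Our contribution is to apply the Tate diagonal after localization,
where it can serve as an inductive step.

\section{The proof}

\begin{lemma}\label{deloop}
Let $T\colon\Sp\to\Sp$ preserve finite direct sums, and let
$\delta\colon\Omega^\infty\to\Omega^\infty T$ be a natural transformation of
functors $\Sp\to\mathcal S_*$. Then $\delta_S\simeq\Omega^\infty\eta$, where
$\eta\colon S\to T(S)$ represents $\delta_S(1)\in\pi_0T(S)$.
\end{lemma}

\begin{proof}
The $E_\infty$-structure on $\Omega^\infty X$ is given by the $\Gamma$-space
$I\mapsto\Omega^\infty(I\otimes X)$, where $I$ runs over finite pointed sets.
Since $T$ preserves finite sums, $T(I\otimes S)\simeq I\otimes T(S)$ naturally
in $I$. So the maps $\delta_{I\otimes S}$ make $\delta_S$ a map of
$E_\infty$-spaces. As $\Omega^\infty$ is an equivalence from connective spectra
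to grouplike $E_\infty$-spaces (\cite{Seg74a}, \cite[Rem.~5.2.6.26]{HA}),
$\delta_S$ is $\Omega^\infty$ of a map $S\to\tau_{\geq0}T(S)\to T(S)$.
Evaluating at $1\in\pi_0S$ identifies this map with $\eta$.
\end{proof}

From now on $L$ is a Bousfield localization of $\Sp$ and $G$ is a finite group.
We write $\one$ for $LS$ with the trivial action.

\begin{definition}
For $M\in\Fun(BG,L\Sp)$, form the cofiber sequence
\[
M_{hG}\longrightarrow M^{hG}\xrightarrow{\ \can\ }M^{tG}
\]
in $L\Sp$, whose first map is the norm. We say that \emph{Tate vanishing holds
for $G$} if $M^{tG}=0$ for every such $M$.
\end{definition}

Thus $M^{hG}$ is the usual homotopy fixed point spectrum, which is already
local, and $M^{tG}$ is the localization of the usual Tate spectrum. Let
$\res\colon M^{hG}\to M$ be the forgetful map. We need two standard facts, which
pass from $\Sp$ to $L\Sp$ on applying $L$.
\begin{enumerate}
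\item[(A)] The map $\can\colon\one^{hG}\to\one^{tG}$ is a map of ring spectra,
and every $M^{tG}$ is a unital module over $\one^{tG}$
(\cite[Prop.~I.3.5]{GM95}, \cite[Th.~I.3.1]{NS18}).
\item[(B)] (Shapiro's lemma.) For a subgroup $H\leq G$ and
$M\in\Fun(BH,L\Sp)$, we have $(\Ind_H^GM)^{tG}\simeq M^{tH}$.\footnote{We use
this only when Tate vanishing holds for $H$, and that case is quickly checked.
Since induction and coinduction agree, both $(\Ind_H^GM)_{hG}\simeq M_{hH}$ and
$(\Ind_H^GM)^{hG}\simeq M^{hH}\simeq M_{hH}$ preserve colimits in $M$. The norm
between them is an equivalence on the free objects $M=H_+\otimes Z$, and these
generate under colimits.}
\end{enumerate}

Define $P\colon\Sp\to\Fun(BG,L\Sp)$ by $P(X)=L(X^{\otimes G})$, where $G$
permutes the factors by translation. Then $P(0)=0$ and $P(S)=\one$. The effect
of $P$ on mapping spaces is a pointed \emph{power map}
\[
N_X\colon\ \Omega^\infty X=\Map(S,X)\longrightarrow
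\Map_{\Fun(BG,L\Sp)}(\one,P(X))=\Omega^\infty\bigl(P(X)^{hG}\bigr),
\]
natural in $X$. We abbreviate $N=N_S$, and note that $N(1)=1$. The inductive
hypothesis will enter through the next statement.

\begin{proposition}\label{diagonal}
If Tate vanishing holds for every proper subgroup of $G$, then the composite
\[
\Omega^\infty S\xrightarrow{\ N\ }\Omega^\infty(\one^{hG})
\xrightarrow{\ \Omega^\infty\can\ }\Omega^\infty(\one^{tG})
\]
is pointed homotopic to $\Omega^\infty\eta$, where $\eta\colon S\to\one^{tG}$ is
the unit.
\end{proposition}

\begin{proof}
Put $T(X)=P(X)^{tG}$, so that $T(0)=0$. In the binomial expansion
\[
(X\oplus Y)^{\otimes G}\simeq
\bigoplus_{A\subseteq G}X^{\otimes A}\otimes Y^{\otimes(G\setminus A)},
\]
an element $g\in G$ carries the summand indexed by $A$ to the one indexed by
$gA$. The sum over the orbit of $A$ is therefore induced from the stabilizer of
$A$, which is a proper subgroup unless $A=G$ or $A=\emptyset$. Hence
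$P(X\oplus Y)$ is the sum of $P(X)$, $P(Y)$, and finitely many local objects
induced from proper subgroups. By (B) and the hypothesis, $T$ preserves finite
sums. Now apply Lemma~\ref{deloop} to $\delta_X=\Omega^\infty\can\circ N_X$, for
which $\delta_S(1)=\can(1)=1$.
\end{proof}

Call $\Phi\colon h\mathcal S_*\to h(L\Sp)$ a \emph{Bousfield--Kuhn functor for
$L$} if it comes with a natural isomorphism $\Phi\Omega^\infty\cong L$. We ask
for this only on homotopy categories, so any functor of $\infty$-categories with
$\Phi\Omega^\infty\simeq L$ provides one.

\begin{lemma}\label{power}
Let $\Phi$ be a Bousfield--Kuhn functor for $L$, let $d\geq2$, and let
$q\colon\Omega^\infty S\to\Omega^\infty LS$ be the map $x\mapsto x^d$. Then
$\Phi(q)=0$.
\end{lemma}

\begin{proof}
The map $q$ factors through the multiplication
\[
\mu\colon\Omega^\infty(S^{\oplus d})=(\Omega^\infty S)^d\longrightarrow
\Omega^\infty LS,\qquad(x_1,\dots,x_d)\longmapsto x_1\otimes\dots\otimes x_d.
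\]
Since $d\geq 2$, the restriction of $\mu$ to each coordinate axis factors
through the point $\Omega^\infty0$. The inclusions of the axes are
$\Omega^\infty$ of the inclusions of the summands of $S^{\oplus d}$. So
$\Phi(\mu)\colon(LS)^{\oplus d}\to LS$ is zero on each summand, and hence zero.
\end{proof}

We can now carry out the induction.

\begin{theorem}[Compare Clausen--Mathew \cite{CM17}]\label{main}
Let $L$ be a Bousfield localization of spectra that admits a Bousfield--Kuhn
functor $\Phi$, and let $G$ be any finite group. Then:
\begin{enumerate}
\item The norm $M_{hG}\to M^{hG}$ is an equivalence for every
$M\in\Fun(BG,L\Sp)$, and in particular for $M=\one$.
\item The localized transfer $L\Sigma^\infty_+BG\to LS$ has a section.
\end{enumerate}
\end{theorem}

\begin{proof}
For the trivial group the norm is the identity. Let $d=|G|\geq2$, and assume (1)
for all smaller groups. Forgetting the action in the definition of $N$ gives the
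map $q\colon x\mapsto x^d$. Together with Proposition~\ref{diagonal}, this yields
a commutative diagram in $h\mathcal S_*$:
\[
\xymatrix@C=4em{
&\Omega^\infty S\ar[dl]_{q}\ar[d]^{N}\ar[dr]^{\Omega^\infty\eta}\\
\Omega^\infty LS&\Omega^\infty(\one^{hG})\ar[l]^{\Omega^\infty\res}
\ar[r]_{\Omega^\infty\can}&\Omega^\infty(\one^{tG}).
}
\]
Apply $\Phi$. The three spectra in the bottom row are local, so $\Phi(N)$ is a
map $LS\to\one^{hG}$, that is, a class $u\in\pi_0(\one^{hG})$. The left triangle
and Lemma~\ref{power} give $\res(u)=0$. The right triangle gives $\can(u)=1$.

Now $\pi_0(\one^{hG})$ is the endomorphism ring of $\one$ in $\Fun(BG,L\Sp)$,
and $1-u$ is an endomorphism whose underlying map is the identity. So $1-u$ is
invertible. Since $\can(1-u)=0$, fact (A) shows that the ring $\one^{tG}$ is
zero, and then that $M^{tG}=0$ for every $M$. This proves (1).

For (2), the localized transfer is the composite
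$\one_{hG}\to\one^{hG}\xrightarrow{\res}LS$. The first map is an equivalence by
(1), and the second is split by the unit.
\end{proof}

For each $n\geq1$ there is a functor $\Phi_n$ from pointed spaces to
$T(n)$-local spectra with $\Phi_n\Omega^\infty\simeq L_{T(n)}$
(\cite{Bou01}; see \cite[Th.~1.1]{Kuh08}). Since
$L_{K(n)}L_{T(n)}\simeq L_{K(n)}$, the composite $L_{K(n)}\Phi_n$ is a
Bousfield--Kuhn functor for $L_{K(n)}$. Theorem~\ref{kuhn} follows, along with
its $K(n)$-local form.

\begin{corollary}
For every $n\geq1$ and every finite group $G$, the conclusions of
Theorem~\ref{main} hold for $L=L_{T(n)}$ and for $L=L_{K(n)}$.
\end{corollary}

\begin{remark}
One cannot treat all groups at once by splitting the unlocalized transfer after
$\Omega^{\infty+1}$, as the Kahn--Priddy theorem does for $C_p$. The transfer for
$C_2\times C_2$ is the smash product of two maps that vanish on mod $2$
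homology. It therefore has Adams filtration at least $2$, and misses the Hopf
class in $\pi_1S$. This is why the induction is carried out in $L\Sp$, where the
cross terms vanish.
\end{remark}

\end{document}
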